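\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\SK}{\mathbf{Sk}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
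\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{Derived Excision for Admissible Skeins}}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Admissible skein modules of $d$-manifolds depend on a full subcategory $\cS$ of a category $\cA$. Runkel, Schweigert and Tham showed that they glue by a coend over $\cT$-admissible boundary values, provided that $\cS\subseteq\cT$.

We realise these modules as the zeroth homology of chain complexes and prove excision for the complexes, with a homotopy coend in place of the coend. The result holds over any commutative ring, for all $d\ge2$, and for arbitrary $\cS$ and $\cT$: the homotopy coend computes the theory attached to the intersection of the ideals they generate. For the projective ideal of a modular category we determine the homology of every compact $3$-manifold.

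\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Admissible skein modules \cite{CGP} adapt skein theory to non-semisimple categories by requiring a strand coloured in a chosen subcategory, typically that of projective objects. Their basic structural property is excision. Following ideas of Walker \cite{Wa}, it was proved in all dimensions by Runkel, Schweigert and Tham \cite{RST}; see \cite{MSWY} for $d=2$ and \cite{BH,MuW} for $d=3$. If $M'$ is obtained by cutting $M$ along a hypersurface $L$, and $\cS\subseteq\cT\subseteq\cA$ are full subcategories, then \cite[Thm.\,3.1]{RST} states that
\begin{equation}\label{e:RST}
\int^{\hat Z_\cT(L)}\Sk_\cS(M';\XX,-,-)\;\cong\;\Sk_\cS(M;\XX)\ ,
\end{equation}
where $\hat Z_\cT(L)$ is the cylinder category of $\cT$-admissible boundary values.

Coends are only right exact, and in the non-semisimple setting their derived functors carry information: homotopy coends over projective objects yield derived conformal blocks \cite{SW1,SW2}. One therefore expects \eqref{e:RST} to be the degree zero part of a statement about complexes. Without admissibility, such a gluing formula was given by Morrison and Walker for the blob complex \cite[Thm.\,7.2.1]{MW}, and Bai \cite{Bai} recently made it the main axiom of a derived skein theory for $3$-manifolds. We know of no admissible version. In this paper we prove one, and we also remove the hypothesis $\cS\subseteq\cT$.

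\medskip

The complex $\SK_\cS(M;\XX)$ is a homotopy colimit over a poset. An element of this poset is a family of disjoint balls in $M$ together with a coloured tangle outside the balls, and admissibility singles out a downward closed subset. The complexes of cylinders are the morphism complexes of a dg category $\bZ_\cT(L)$. On zeroth homology one recovers $\Sk_\cS(M;\XX)$ and $\hat Z_\cT(L)$. Write $\ov\cS$ for the ideal generated by $\cS$ (see Section~\ref{s:ideal} if $\cA$ is not additive).

\medskip\noindent
\textbf{Theorem~\ref{t:main} and Corollary~\ref{c:sharp}.} \emph{Let $d\ge2$, let $\cS,\cT\subseteq\cA$ be any full subcategories, and suppose that $L$ meets every component of $M$. Then
\[
\int_\LL^{\bZ_\cT(L)}\SK_\cS(M';\XX,-,-)\;\simeq\;\SK_{\ov\cS\cap\ov\cT}(M;\XX)\ .
\]
The gluing map from the left hand side to $\SK_\cS(M;\XX)$ is a quasi-isomorphism for all $M,L,\XX$ if and only if $\cS\subseteq\ov\cT$.}

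\medskip

For $\cS\subseteq\cT$, taking $H_0$ gives \eqref{e:RST}. For general $\cS,\cT$ the formula appears to be new even in degree zero. Components of $M$ that miss $L$ split off as tensor factors, and the case $d=1$ is pure algebra (Remark~\ref{r:d1}).

We give three applications.
\begin{itemize}
\item If $\cA$ is Hom-finite over a field and the ideal $\cI$ has finitely many generators under sums and retracts, then $\SK_\cI$ of a compact manifold has finite-dimensional homology in each degree (Proposition~\ref{p:finite}).
\item For the projective ideal of a finite tensor category, the homology of a handlebody is dual to Ext groups of the canonical coend (Proposition~\ref{p:handlebody}).
\item For the projective ideal of a modular category, the complex of a compact connected $3$-manifold depends only on its boundary. It is one-dimensional for closed manifolds, and gives the derived conformal blocks of the boundary otherwise (Theorem~\ref{t:modular}). This extends to all degrees the invertibility of the state spaces of non-semisimple Crane--Yetter theory \cite{CGHP}.
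\end{itemize}

Several ingredients are borrowed. Descriptions of skein modules as colimits are used in \cite{FSY,MSWY}, and homotopy colimits over balls in \cite{MW}. Lemma~\ref{l:small} is an analogue of the small blob lemma of \cite{MW}, with a different proof. Resolving by parallel cuts is a standard method for cobordism categories \cite{GMTW}, and we obtain $\bZ_\cT(L)$ by localising a directed category as in \cite{GPS}. Dragging an admissible strand across the cut is the idea behind \cite{RST}; what is needed here is to do it for whole cycles at once. We do not compare our complexes with the blob complex, and we do not study mapping class group actions.

Section~\ref{s:def} contains the definitions and Section~\ref{s:exc} the main theorem. Section~\ref{s:prop} treats ideals, and Section~\ref{s:app} the applications. Three topological lemmas are proved in the appendix.

\subsubsection*{Conventions:}
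We fix a commutative ring $R$ and an integer $d\ge2$. The category $\cA$ is small and $R$-linear. It is pivotal for $d=2$, ribbon for $d=3$, and symmetric ribbon for $d\ge4$. Manifolds are as in \cite{RST}: smooth, oriented, possibly non-compact and with corners, and with finitely many components. For an open set $U\subseteq\Int M$, the group $\Diff_0(U)$ consists of the diffeomorphisms that are isotopic to the identity by an isotopy with compact support in $U$.

\section{Definitions}\label{s:def}

\subsection{Admissible Skein Complexes}

The skein module $\Sk(M;\XX)$ is spanned by framed $\cA$-coloured graphs with boundary value $\XX$, modulo the null relations given by evaluation in balls. For $\Sk_\cS(M;\XX)$ one requires an $\cS$-coloured edge in each component of $M$, and a null relation in a ball may be used only if this condition holds outside the ball. We need two facts from \cite[Sec.\,2]{RST}. Skeins are isotopy invariant, and the skein module of a ball is $\cA(\one,V_1\otimes\dots\otimes V_n)$, where the $V_i$ are the boundary labels, dualised for incoming strands.

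For us, framings are smooth, null relations are taken in interior balls, and a \emph{boundary value} is a germ of coloured framed oriented arcs transverse to $\partial M$ at finitely many points away from the corners. In \cite{RST} framings are continuous, balls may touch $\partial M$, and only the jets of the arcs are fixed. The resulting modules agree. An inverse to the obvious map is given by pushing a graph into the interior, joining its ends to $\partial M$ by fixed arcs, and smoothing the framing.

\begin{definition}
A \emph{configuration} $q=(B,\gamma)$ in $(M;\XX)$ consists of a finite disjoint union $B\subset\Int M$ of smooth closed $d$-balls and a compact framed oriented $1$-manifold $\gamma\subset M\setminus\Int B$ whose components, the \emph{strands}, are coloured by objects of $\cA$. We require that $\gamma$ has its boundary on $\partial B\cup\partial M$, is transverse to $\partial B$, and agrees with $\XX$ near $\partial M$. A germ of a continuation of $\gamma$ across $\partial B$ is part of the data.

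We write $q\le q'$ if each ball of $q$ either is a ball of $q'$ or lies in the interior of one, and $\gamma$ restricts to $\gamma'$, including germs. The resulting poset is $Q=Q(M;\XX)$.
\end{definition}

Let $G(V)$ be the free $R$-module on the underlying set of a module $V$, and let $F(V)$ be the simplicial module $F_n(V)=G^{n+1}(V)$ of this comonad. It is a functorial free resolution of $V$, and $[v]\otimes[w]\mapsto[v\otimes w]$ makes $F$ lax symmetric monoidal. (Over a field one could use $F(V)=V$.) Put
\[
E(q)=\bigotimes_{b\text{ ball of }q}F\big(\Sk(b;\gamma)\big)\ ,
\]
where $b$ carries the boundary value given by the germ of $\gamma$. If $q\le q'$ and $b'$ is a ball of $q'$, then inserting graphs into $\gamma\cap b'$ defines a map $\bigotimes_{b\subseteq b'}\Sk(b;\gamma)\to\Sk(b';\gamma')$. This makes $E$ a functor from $Q$ to simplicial modules.

A \emph{sieve} is a downward closed subset $\cP\subseteq Q$. We write $C(\cP)$ for the unnormalised chain complex of the simplicial module
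\[
n\longmapsto\bigoplus_{q_0\le\dots\le q_n\ \text{in }\cP}E_n(q_0)\ .
\]
It computes $\hocolim_\cP E$. We call $q_n$ the \emph{top} of a summand; $C(\cP)\subseteq C(Q)$ is spanned by the summands with top in $\cP$. Every chain involves only finitely many configurations. Put $\cP_{\le q}=\{q'\in\cP\mid q'\le q\}$. As $Q_{\le q}$ has a greatest element, $C(Q_{\le q})\simeq E(q)$.

It is convenient to allow several admissibility conditions at once.

\begin{definition}
A \emph{type} is a finite set $\fS$ of full subcategories of $\cA$. The sieve $Q_\fS$ consists of the configurations which, for every $\cS\in\fS$, have an $\cS$-coloured strand in every component of $M$. The \emph{$\fS$-admissible skein complex} is
\[
\SK_\fS(M;\XX)=C(Q_\fS)\ .
\]
We write $\SK_\cS$ if $\fS=\{\cS\}$, and $\SK$ if $\fS=\emptyset$.
\end{definition}

These complexes are functorial under diffeomorphisms. They depend only on $\Int M$ and a neighbourhood of the marked points, so corners can be ignored. If $v$ is a two-sided germ of arcs along a hypersurface, configurations on the cut manifold with boundary value $v$ on both sides glue together. Combined with the shuffle product, this gives strictly associative gluing maps on skein complexes.

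\subsection{Basic Properties}

\begin{proposition}\label{p:basic}
\begin{enumerate}
\item $H_0\SK_\cS(M;\XX)\cong\Sk_\cS(M;\XX)$ and $H_0\SK(M;\XX)\cong\Sk(M;\XX)$, compatibly with gluing.
\item If $M$ is a ball, then $\SK(M;\XX)$ has homology only in degree $0$.
\item The shuffle product $\SK_\fS(M_1;\XX_1)\otimes\SK_\fS(M_2;\XX_2)\to\SK_\fS(M_1\sqcup M_2;\XX_1\sqcup\XX_2)$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The module $H_0$ is the colimit of $\bigotimes_b\Sk(b;\gamma)$ over $Q_\cS$. Inserting graphs maps it to $\Sk_\cS(M;\XX)$, since null relations in the balls are admissible. Conversely, let $\Gamma$ be an admissible graph. Call $B$ adapted if it contains the vertices of $\Gamma$ in its interior, $\partial B$ is transverse to $\Gamma$, and $\Gamma\setminus B$ is admissible. Then $\bigotimes_b[\Gamma\cap b]$ defines a class in $H_0$. Any two adapted systems contain a common one, made of small balls around the vertices, so the class depends only on $\Gamma$. Given an admissible null relation in a ball, enlarge that ball slightly and add small balls around the remaining vertices. This system is adapted to all terms of the relation, which therefore holds in $H_0$. The two maps are mutually inverse. The same argument applies to $\SK$.

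(2) The poset $Q$ is the directed union of the $Q_{\le q}$, where $q$ has a single large ball and $\gamma$ is a fixed representative of $\XX$ in the remaining collar.

(3) The poset is a product, so this is the Eilenberg--Zilber theorem.
\end{proof}

\begin{lemma}\label{l:cech}
Let $(\cP_t)$ be a family of sieves indexed by a totally ordered set. The total complex of the \v Cech complex $\bigoplus_{t_0<\dots<t_p}C(\cP_{t_0}\cap\dots\cap\cP_{t_p})$ maps quasi-isomorphically to $C(\bigcup_t\cP_t)$.
\end{lemma}

\begin{proof}
In the \v Cech direction, a summand with top $q$ is tensored with the chain complex of the simplex on the non-empty set $\{t\mid q\in\cP_t\}$.
\end{proof}

Fix a Riemannian metric on $M$. The \emph{size} of a compact set is the infimum of $\sum_i\operatorname{diam}K_i$ over its finite covers $\{K_i\}$. Size is monotone and subadditive, and a $\lambda$-Lipschitz map increases it at most by the factor $\lambda$. In particular, a Lipschitz real function maps sets of small size to sets of small measure. Let $Q^\eps$ be the sieve of configurations for which $B$ has size less than $\eps$.

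\begin{lemma}[Small balls]\label{l:small}
Let $\cP'\subseteq\cP$ be sieves. Suppose that for every $q\in\cP$ there is $\eps>0$ with $Q^\eps_{\le q}\subseteq\cP'$. Then $C(\cP')\to C(\cP)$ is a quasi-isomorphism.
\end{lemma}

Call a sieve $\cP$ \emph{witnessed} if for every $q=(B,\gamma)\in\cP$ there is a finite set $K_q\subset\Int M\setminus B$ such that every configuration agreeing with $q$ near $K_q$ lies in $\cP$. For example, $Q_\fS$ is witnessed by points on the required strands.

\begin{lemma}[Moving strands]\label{l:move}
Let $\cP\subseteq Q_\fS$ be a witnessed sieve. Let $N_1,\dots,N_k\subset\Int M$ be non-empty connected hypersurfaces, not necessarily closed, and let $\cS_1,\dots,\cS_k\in\fS$, with repetitions allowed. Suppose that $\cP$ contains every configuration in which, for each $j$, an $\cS_j$-coloured strand crosses $N_j$ transversally at some point outside $B$. Then $C(\cP)\to C(Q_\fS)$ is a quasi-isomorphism.
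\end{lemma}

The proofs are in Appendices~\ref{a:small} and~\ref{a:move}. Taking small discs for the $N_j$ gives:

\begin{corollary}\label{c:move}
Let $U\subseteq\Int M$ be open and meet every component of $M$. Requiring the strands in the definition of $Q_\fS$ to meet $U\setminus B$ gives a quasi-isomorphic subcomplex of $\SK_\fS(M;\XX)$.
\end{corollary}

Let $L$ be a $(d-1)$-manifold. A \emph{braid} in $[s,t]\times L$ is a configuration without balls whose strands are transverse to all levels $\{\tau\}\times L$. Since $E=R$ on such a configuration, it defines a $0$-cycle.

\begin{lemma}[Braids]\label{l:braid}
Let $M_t$ have a collar $[r,t]\times L$, with $\{t\}\times L\subseteq\partial M_t$, which avoids the remaining boundary value $\XX$. For $r<s<t$ put $M_s=M_t\setminus((s,t]\times L)$. Gluing on a braid from a two-sided germ $v$ at level $s$ to a germ $w$ at level $t$ is a quasi-isomorphism $\SK_\fS(M_s;\XX,v)\to\SK_\fS(M_t;\XX,w)$. The same holds at an incoming boundary.
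\end{lemma}

This is proved in Appendix~\ref{a:braid}.

\subsection{Derived Cylinder Categories}

Let $\fT$ be a type. A two-sided germ $v$ of arcs transverse to $\{t\}\times L$ is \emph{$\fT$-admissible} if, for each $\cT\in\fT$, every component of $L$ contains a $\cT$-coloured point. Let $\cD=\cD_\fT(L)$ be the dg category whose objects are the pairs $(t,v)$ with $t\in(-1,1)$ and $v$ admissible. Put
\[
\cD\big((s,v),(t,w)\big)=\SK([s,t]\times L;v,w)\qquad\text{for }s<t\ .
\]
The only other morphisms are the multiples of identities, and composition is gluing.

\begin{definition}
The \emph{derived cylinder category} $\bZ_\fT(L)$ is the dg localisation of $\cD_\fT(L)$ at the braids.
\end{definition}

We use the standard properties of dg localisation \cite[Sec.\,8.2]{To}. The functor $\cD\to\bZ=\bZ_\fT(L)$ is the identity on objects and is universal for inverting braids. Restriction identifies the derived category of $\bZ$-modules with the full subcategory of $\cD$-modules on which braids act by quasi-isomorphisms, and likewise for bimodules. In particular $\bZ\otimes^\LL_\cD\bZ\simeq\bZ$.

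\begin{proposition}\label{p:cyl}
If $x$ has lower level than $y$, then $\cD(x,y)\to\bZ(x,y)$ is a quasi-isomorphism. The morphism complexes of $\bZ$ have no homology in negative degrees, and $H_0\bZ_{\{\cT\}}(L)\simeq\hat Z_\cT(L)$.
\end{proposition}

\begin{proof}
Choose braids $y=y_0\to y_1\to\cdots$ with levels tending to $1$, and put $Y=\hocolim_n\cD(-,y_n)$. By Lemma~\ref{l:braid}, braids act on $Y$ by quasi-isomorphisms, and $\cD(x,y)\simeq Y(x)$ if $x$ has lower level than $y$. The map $\cD(-,y)\to Y$ becomes an equivalence after extending scalars to $\bZ$. Hence $Y\simeq\bZ(-,y)$, which gives the first two claims.

Recall that the morphisms of $\hat Z_\cT(L)$ are the skeins in $[0,1]\times L$. Reparametrising intervals, by maps that are translations near the ends, defines a functor $H_0\cD\to\hat Z_\cT(L)$. It inverts braids and is surjective on objects. The induced functor on $H_0\bZ$ is fully faithful by the first claim and Proposition~\ref{p:basic}(1), because every object is isomorphic to objects of level arbitrarily close to $1$.
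\end{proof}

\subsection{Skein Complexes as Bimodules}\label{s:bimod}

Let $L\subset M$ be a hypersurface with a proper tubular neighbourhood $[-2,2]\times L$ that avoids $\XX$. Let $M'$ be $M$ cut along $L$. For $s,t\in(-1,1)$, let $M'_{s,t}$ be obtained from $M\setminus((-1,1)\times L)$ by attaching $(-1,s]\times L$ and $[t,1)\times L$ to its two ends. Then $M'_{s,t}\cong M'_{0,0}=M'$. For objects $x=(s,v)$ and $y=(t,w)$ of $\cD_\fT(L)$ put
\[
\Phi(y,x)=\SK_\fS(M'_{s,t};\XX,v,w)\ .
\]
Gluing cylinders makes $\Phi$ a $\cD$-bimodule. By Lemma~\ref{l:braid} it comes from an essentially unique $\bZ$-bimodule, which we denote by $\SK_\fS(M';\XX,-,-)$.

The \emph{homotopy coend} of a bimodule is its derived tensor product with the diagonal bimodule. As $\bZ\otimes^\LL_\cD\bZ\simeq\bZ$, the homotopy coends over $\bZ$ and over $\cD$ agree. The latter is computed by the normalised Hochschild complex, so
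\begin{multline}\label{e:bar}
\int_\LL^{\bZ_\fT(L)}\SK_\fS(M';\XX,-,-)\\
\simeq\;\operatorname{Tot}\bigoplus_{x_0,\dots,x_p}\Phi(x_p,x_0)\otimes\cD(x_0,x_1)\otimes\dots\otimes\cD(x_{p-1},x_p)\ ,
\end{multline}
where the levels of $x_0,\dots,x_p$ are strictly increasing.

\section{Excision}\label{s:exc}

\subsection{Main Theorem}

In the setting of Section~\ref{s:bimod}, suppose that $L$ meets every component of $M$. Gluing then maps $\Phi(x,x)$ to $\SK_{\fS\cup\fT}(M;\XX)$. Extending by zero on the summands of \eqref{e:bar} with $p>0$ gives a chain map $\hat\pi_*$.

\begin{theorem}\label{t:main}
For all types $\fS$ and $\fT$, the gluing map
\[
\hat\pi_*:\int_\LL^{\bZ_\fT(L)}\SK_\fS(M';\XX,-,-)\longrightarrow\SK_{\fS\cup\fT}(M;\XX)
\]
is a quasi-isomorphism.
\end{theorem}

If $\cS\subseteq\cT$, then $Q_{\{\cS,\cT\}}=Q_\cS$. All complexes involved have homology in non-negative degrees, so $H_0$ of the homotopy coend is the ordinary coend of $H_0$. By Propositions~\ref{p:basic} and~\ref{p:cyl}, the degree zero part of the theorem is then \eqref{e:RST}.

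\begin{remark}\label{r:d1}
For $d=1$ the category $\cA$ has no extra structure, and we define the complexes algebraically, after resolving Hom modules by $F$. To an interval assign $e_\cS(V,W)=\cA(V,-)\otimes^\LL_\cS\cA(-,W)$, and to a circle the Hochschild complex of $\cS$. If $\cS\subseteq\cT$, the Yoneda lemma gives $\cA(S,-)\otimes^\LL_\cT\cA(-,S')\simeq\cA(S,S')$ for $S,S'\in\cS$. Hence $e_\cS\otimes^\LL_\cT e_\cS\simeq e_\cS$, and $\int_\LL^\cT e_\cS$ is the Hochschild complex of $\cS$. This is derived excision along one point, and the general case follows by iteration.
\end{remark}

\subsection{Proof of Theorem~\ref{t:main}}

We identify the homotopy coend with the complex of a sieve in $Q(M;\XX)$, and then enlarge this sieve twice.

\medskip\noindent
\emph{Step 1: Moving admissibility away from the cut.}
Put $M_0=\Int M\setminus([-1,1]\times L)$. Each component of $M'_{s,t}$ contains exactly one component of $M_0$. Consider the following condition on a configuration:
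\begin{itemize}
\item[$(*)$] for every $\cS\in\fS$, every component of $M_0$ contains a point outside $B$ on an $\cS$-coloured strand.
\end{itemize}
It defines a sub-bimodule $\Phi'\subseteq\Phi$, and the inclusion is a quasi-isomorphism by Corollary~\ref{c:move}. All complexes consist of free modules in non-negative degrees, so we may replace $\Phi$ by $\Phi'$ in \eqref{e:bar}.

\medskip\noindent
\emph{Step 2: The Hochschild complex is a \v Cech complex.}
For $t\in(-1,1)$ let $\cP_t\subseteq Q(M;\XX)$ be the sieve of configurations satisfying $(*)$ for which $B$ misses $\{t\}\times L$, the tangle $\gamma$ is transverse to $\{t\}\times L$, and its germ there is $\fT$-admissible.

Let $t_0<\dots<t_p$. An element of $\cP_{t_0}\cap\dots\cap\cP_{t_p}$ is the same as a choice of objects $x_i=(t_i,v_i)$, a configuration on $M'_{t_0,t_p}$ satisfying $(*)$, and configurations on the cylinders $[t_{i-1},t_i]\times L$, all with matching germs. By Eilenberg--Zilber, gluing is a quasi-isomorphism
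\[
\bigoplus_{v_0,\dots,v_p}\Phi'(x_p,x_0)\otimes\cD(x_0,x_1)\otimes\dots\otimes\cD(x_{p-1},x_p)\longrightarrow C(\cP_{t_0}\cap\dots\cap\cP_{t_p})\ .
\]
The $i$-th Hochschild face glues along level $t_i$. Since the shuffle product is associative and symmetric, this face corresponds to the \v Cech face omitting $t_i$. By Lemma~\ref{l:cech}, the map $\hat\pi_*$ is thereby identified with the inclusion
\[
C\Big(\bigcup_t\cP_t\Big)\longrightarrow C(Q_{\fS\cup\fT})\ .
\]

\medskip\noindent
\emph{Step 3: Allowing balls to meet the cut.}
Let $\cP\supseteq\bigcup_t\cP_t$ be the sieve of configurations that satisfy $(*)$ and admit a level $t\in(-1,1)$ with the following property. For each $\cT\in\fT$ and each component $L_m$ of $L$, some $\cT$-coloured strand crosses $\{t\}\times L_m$ transversally at a point outside $B$.

Let $q\in\cP$. The property holds for all $t$ in some open interval $J$. The level function is Lipschitz on the compact set $B\cap([-1,1]\times L)$. So if $\eps$ is small and $q'\in Q^\eps_{\le q}$, then the balls of $q'$ miss all levels in a non-empty open subset of $J$. By Sard's theorem, $\gamma'$ is transverse to one of these levels $t$. The crossings of $q$ are still present in $q'$, so $q'\in\cP_t$. Lemma~\ref{l:small} now shows that $C(\bigcup_t\cP_t)\to C(\cP)$ is a quasi-isomorphism.

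\medskip\noindent
\emph{Step 4: Moving strands to the cut.}
The sieve $\cP$ is witnessed. It lies in $Q_{\fS\cup\fT}$ because $L$ meets every component of $M$. Apply Lemma~\ref{l:move} to the following list of hypersurfaces: for each $\cS\in\fS$, a small disc in every component of $M_0$; and for each $\cT\in\fT$, all the $\{0\}\times\Int L_m$. It shows that $C(\cP)\to C(Q_{\fS\cup\fT})$ is a quasi-isomorphism. This proves the theorem.\qed

\section{Properties}\label{s:prop}

\subsection{Passing to Ideals}\label{s:ideal}

Let $\ov\cS$ be the full subcategory of objects whose identity is a finite sum of morphisms factoring through objects $A\otimes S\otimes A'$ or $A\otimes S^*\otimes A'$, with $S\in\cS$ and $A,A'\in\cA$. It is closed under duals, retracts, direct sums and tensoring with objects of $\cA$, and $\ov{\ov\cS}=\ov\cS$. If $\cA$ is additive, it is the ideal closure of \cite[Sec.\,4.3]{RST}; in general it contains that closure. For a type put $\ov\fS=\bigcap_{\cS\in\fS}\ov\cS$, the empty intersection being $\cA$.

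We will use Morita invariance in the following form. Suppose that a dg functor is a quasi-isomorphism on morphism complexes, and that in $H_0$ of the target every identity is a finite sum of morphisms factoring through objects in its image. Then it induces an equivalence of derived categories, and hence of homotopy coends.

\begin{proposition}\label{p:ideal}
If $\fS\subseteq\fS'$ and $\ov\fS=\ov{\fS'}$, then $\SK_{\fS'}(M;\XX)\to\SK_\fS(M;\XX)$ is a quasi-isomorphism. In particular, $\SK_\fS(M;\XX)\simeq\SK_{\ov\fS}(M;\XX)$ for every type $\fS$.
\end{proposition}

\begin{proof}
We may assume that $M$ is connected. Let $L$ be the boundary of a small ball. By Theorem~\ref{t:main}, the two complexes are the homotopy coends of $\SK(M';\XX,-,-)$ over $\bZ_{\fS'}(L)$ and over $\bZ_\fS(L)$. The functor $\bZ_{\fS'}(L)\to\bZ_\fS(L)$ is a quasi-isomorphism on morphism complexes by Proposition~\ref{p:cyl}.

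By fusing its marked points, any object of $H_0\bZ_\fS(L)$ is isomorphic to a single point with a label $Y\in\ov\fS=\ov{\fS'}$. The zigzag identity shows that $Y$ is a retract of $Y\otimes(Y^*\otimes Y)^{\otimes k}$ for every $k$. Take $k=|\fS'|$, and for each $\cS\in\fS'$ apply the definition of $\ov\cS$ to a different factor $Y$. Splitting tensor factors into separate points, we have written the identity as a sum of morphisms through $\fS'$-admissible objects. Morita invariance gives the first claim. For the second, compare both $\fS$ and $\{\ov\fS\}$ with $\fS\cup\{\ov\fS\}$.
\end{proof}

\subsection{The Exact Range of Excision}

\begin{corollary}\label{c:sharp}
Let $\cS,\cT\subseteq\cA$ be full subcategories, and let $L$ meet every component of $M$. Then
\[
\int_\LL^{\bZ_\cT(L)}\SK_\cS(M';\XX,-,-)\simeq\SK_{\ov\cS\cap\ov\cT}(M;\XX)\ .
\]
Moreover, the following are equivalent:
\begin{enumerate}
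\item $\cS\subseteq\ov\cT$;
\item the gluing map to $\SK_\cS(M;\XX)$ is a quasi-isomorphism for all $M,L,\XX$;
\item it is surjective on $H_0$ for all $M,L,\XX$.
\end{enumerate}
\end{corollary}

\begin{proof}
The formula and (1)$\Rightarrow$(2) follow from Theorem~\ref{t:main} and Proposition~\ref{p:ideal}, and (2)$\Rightarrow$(3) is clear. Assume (3) and let $S\in\cS$. Take $M=[-3,3]\times\DD^{d-1}$, cut along $\{0\}\times\DD^{d-1}$, with one point labelled $S$ at each end. Then $H_0\SK_\cS(M;\XX)=\cA(S,S)$. The image of the gluing map is spanned by morphisms factoring through the tensor product of the labels of a $\cT$-admissible boundary value. As it contains the identity, $S\in\ov\cT$.
\end{proof}

\section{Applications}\label{s:app}

In this section $R=\kk$ is a field and $\cI=\ov\cI$ is an ideal. If a dg category, or a module over it, has homology only in degree $0$, we replace it by its $H_0$. For example, $\bZ_\cI(\DD^{d-1})\simeq\cI$ by Propositions~\ref{p:basic}(2) and~\ref{p:cyl}.

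\subsection{Finite Dimensionality}

The degree zero case of the next result is essentially \cite[Prop.\,5.6]{RST}.

\begin{proposition}\label{p:finite}
Suppose that $\cA$ is Hom-finite and that every object of $\cI$ is a retract of a finite direct sum of objects from a fixed finite set $\mathcal G\subseteq\cI$. If $M$ is compact, then $H_n\SK_\cI(M;\XX)$ is finite-dimensional for all $n$ and $\XX$.
\end{proposition}

\begin{proof}
Say that a complex has finite type if its homology is finite-dimensional in each degree and zero in negative degrees. By Morita invariance, a homotopy coend over $\bZ_\cI(N)$ can be restricted to the finitely many objects with one fixed point, labelled in $\mathcal G$, on each component of $N$. The Hochschild complex then shows that it has finite type if the bimodule and the morphism complexes do.

Cutting a ball along a disc, Theorem~\ref{t:main} with $\fS=\emptyset$ and Proposition~\ref{p:basic}(2) prove the claim for balls. Now induct on the maximal index $k$ in a handle decomposition of $M$, and then on the number of $k$-handles. Cut off a $k$-handle along $N=S^{k-1}\times\DD^{d-k}$, with $\partial N$ avoiding the marked points. The bimodule has finite type by induction. So do the morphism complexes, because $[0,1]\times N$ has handles of index at most $k-1$.
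\end{proof}

\subsection{Handlebodies and Ext Groups}

From now on $\kk$ is algebraically closed, $\cA$ is in addition a finite tensor category, and $\cI=\Proj\cA$. Let $\FF=\int^{Y\in\cA}Y^*\otimes Y$. Let $D$ be the simple object whose projective cover has socle $\one$; thus $D\cong\one$ exactly when $\cA$ is unimodular. Let $\mathsf H_g$ be the boundary connected sum of $g\ge0$ copies of $S^1\times\DD^{d-1}$.

\begin{proposition}\label{p:handlebody}
Suppose that the marked points of $\XX$ lie in a disc in $\partial\mathsf H_g$, which is automatic for $d\ge3$. Let $X$ be the tensor product of their labels, dualised for incoming strands. Then
\[
\big(H_n\SK_\cI(\mathsf H_g;\XX)\big)^*\cong\Ext^n_\cA(X\otimes\FF^{\otimes g},D)\ .
\]
In particular, the homology lies in degree $0$ if some label is projective.
\end{proposition}

\begin{proof}
Cut along $g$ meridian discs and along a disc parallel to the one containing the marked points. Both pieces are balls, so Theorem~\ref{t:main} with $\fS=\emptyset$ gives
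\[
\SK_\cI(\mathsf H_g;\XX)\simeq\int_\LL^{P_0,\dots,P_g\in\cI}\cA\Big(\one,P_0\otimes\bigotimes_{i=1}^g(P_i^*\otimes P_i)\Big)\otimes\cA(P_0,X)\ .
\]
By \cite{SW1}, the homotopy coend of $P^*\otimes P$ over $\cI$ is a projective resolution of $\FF$. The functor $\cA(\one,P_0\otimes-)$ is exact, so the coends over $P_1,\dots,P_g$ give $\cA(\one,P_0\otimes\FF^{\otimes g})$. A projective resolution $X_\bullet$ of $X$ resolves the $\cI$-module $\cA(-,X)$ by representables. The last coend is therefore $\cA(\one,X_\bullet\otimes\FF^{\otimes g})$, and $X_\bullet\otimes\FF^{\otimes g}$ is a projective resolution of $X\otimes\FF^{\otimes g}$.

Finally, the finite-dimensional $\cI$-module $P\mapsto\cA(\one,P)^*$ is of the form $\cA(-,D')$ for some $D'\in\cA$. Indecomposable projectives have simple socle, and exactly one has socle $\one$. Evaluating on them shows that $D'\cong D$.
\end{proof}

\subsection{Modular Categories}

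Let $d=3$. The braiding and its inverse give functors $V\mapsto V_+$ and $V\mapsto V_-$ from $\cA$ to the Drinfeld centre $\cZ(\cA)$. Assume that $\cA$ is \emph{modular}, meaning that $V\boxtimes W\mapsto V_+\otimes W_-$ defines an equivalence $\cA\boxtimes\cA^{\mathrm{rev}}\to\cZ(\cA)$; see \cite{Sh} for the equivalent definitions. Then $D\cong\one$. We use two known results.
\begin{itemize}
\item[(a)] The finite-dimensional contravariant modules over $\hat Z_\cI(S^1)$ form a category equivalent to $\cZ(\cA)$. An object $K$ corresponds to the module $P\mapsto\cA(P,K)$, on which a strand running around the circle acts through the half-braiding of $K$. See \cite{MSWY} and \cite[Ex.\,4.4]{RST}.
\item[(b)] For every closed connected $3$-manifold $M$, the space $\Sk_\cI(M)$ is one-dimensional. These are the state spaces of the TQFT of \cite{CGHP}, which is shown there to be invertible for modular $\cA$.
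\end{itemize}

\begin{lemma}\label{l:surface}
Let $\Sigma$ be a closed connected surface. Then $\bZ_\cI(\Sigma)$ has homology only in degree $0$ and is Morita equivalent to $\kk$.
\end{lemma}

\begin{proof}
Every object is isomorphic to one with a single projectively labelled point. Write $\Sigma=\Sigma^\circ\cup\DD^2$ and $N=\partial\DD^2\times[0,1]$. Place points with projective labels $V$ on $\Sigma^\circ\times\{1\}$ and $W$ on $\Sigma^\circ\times\{0\}$, both close to the annulus $N$. The manifolds $\Sigma^\circ\times[0,1]$, $\DD^2\times[0,1]$ and $N\times[0,1]$ are handlebodies, so their complexes lie in degree $0$ for $\cI$-admissible boundary values. Theorem~\ref{t:main} gives
\[
\SK(\Sigma\times[0,1];V,W)\simeq\Sk(\Sigma^\circ\times[0,1];V,W,-)\otimes^\LL_{\hat Z_\cI(N)}\Sk(\DD^2\times[0,1];-)\ .
\]
For the first claim it suffices to show that the first factor is a projective module.

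Thickening identifies $\hat Z_\cI(S^1)$ with $\hat Z_\cI(N)$ \cite[Lem.\,2.12]{RST}. Let $K\in\cZ(\cA)$ correspond under (a) to $\Sk(\Sigma^\circ\times[0,1];-)$. Slide the two marked points onto $N$, one to each side of the point labelled $P$. Orienting them suitably, we obtain
\[
\Sk(\Sigma^\circ\times[0,1];V,W,P)\cong\cA(V^*\otimes P\otimes W^*,K)\cong\cA(P,V\otimes K\otimes W)\ .
\]
The point $V$ enters $N$ through its upper boundary circle and $W$ through the lower one. A strand running around $N$ therefore passes below $V$ and above $W$. So, up to exchanging $+$ and $-$, the module corresponds to $V_+\otimes K\otimes W_-\cong K\otimes V_+\otimes W_-$. Now $V\boxtimes W$ is projective, hence so is $V_+\otimes W_-$ by modularity. Projectives form an ideal in $\cZ(\cA)$, which proves the first claim.

By Proposition~\ref{p:finite} and its proof, $\hat Z_\cI(\Sigma)$ is Morita equivalent to a finite-dimensional basic algebra $\Lambda$. Excision and (b) show that $\Lambda/[\Lambda,\Lambda]\cong\Sk_\cI(\Sigma\times S^1)$ is one-dimensional. Hence $\Lambda$ has a single simple module, and $\Lambda=\kk\oplus J$ with $J$ the radical. Then $[\Lambda,\Lambda]\subseteq J^2$, which forces $J=J^2$ and so $J=0$.
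\end{proof}

In degree zero, the Morita triviality also follows from \cite{BJSS,BH}.

\begin{theorem}\label{t:modular}
Let $\cA$ be modular, let $\cI=\Proj\cA$, and let $M$ be a compact connected $3$-manifold.
\begin{enumerate}
\item If $M$ is closed, then $\SK_\cI(M)\simeq\kk$, in degree $0$.
\item If $\partial M$ has components of genera $g_1,\dots,g_r$, carrying boundary values $\XX_1,\dots,\XX_r$, then $\SK_\cI(M;\XX)\simeq\bigotimes_i\SK_\cI(\mathsf H_{g_i};\XX_i)$. In particular, if $\partial M$ is connected of genus $g$, then
\[
\big(H_n\SK_\cI(M;\XX)\big)^*\cong\Ext^n_\cA(X\otimes\FF^{\otimes g},\one)\ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Cut along a Heegaard surface $\Sigma$. The two handlebodies give $\bZ_\cI(\Sigma)$-modules in degree $0$ by Proposition~\ref{p:handlebody}. By Lemma~\ref{l:surface} their derived tensor product lies in degree $0$, and it is one-dimensional by (b).

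(2) By Lemma~\ref{l:surface}, $\bZ_\cI(\partial M)$ is Morita equivalent to $\kk$. So the module $\SK(M;-)$ corresponds to a complex $m(M)$ of vector spaces with homology in non-negative degrees. Close $M$ up with a union $M''$ of handlebodies. Excision and (1) give $m(M)\otimes m(M'')\simeq\kk$, hence $m(M)\simeq\kk$. The same applies to each $\mathsf H_{g_i}$. Thus $M$ and $\bigsqcup_i\mathsf H_{g_i}$ define equivalent $\bZ_\cI(\partial M)$-modules. Cutting off a collar of the boundary gives
\[
\SK_\cI(M;\XX)\simeq\SK(M;-)\otimes^\LL_{\bZ_\cI(\partial M)}\SK([0,1]\times\partial M;-,\XX)\ ,
\]
and likewise for the handlebodies. The last formula in (2) is now Proposition~\ref{p:handlebody}.
\end{proof}

Up to duals, these Ext groups are the derived conformal blocks of \cite{LMSS,SW2}.

\appendix
\section{Appendix}

\subsection{Local Moves}

A \emph{local move} consists of concentric balls $D_r$, $1\le r\le2$, in a chart of $\Int M$, and an element $g\in\Diff_0(\Int D_1)$. By the fragmentation lemma \cite[Ch.\,2]{Ba}, every element of $\Diff_0(U)$ is a product of local moves whose balls $D_2$ lie in $U$ and have diameter less than any given positive number.

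Call $r\in(1,2)$ \emph{free} for $q=(B,\gamma)$ if $\partial D_r$ misses $B$ and is transverse to $\gamma$. In this case let $q^r\ge q$ be obtained by deleting everything inside $D_r$ and adding $D_r$ as a ball. The radius is a Lipschitz function on $D_2$. So by Sard's theorem there is $\delta>0$ such that every $q\in Q^\delta$ has a free radius.

\begin{lemma}\label{l:local}
Let $\cP'\subseteq\cP$ be sieves and fix a local move $g$. Suppose that every $q\in\cP'$ has a free radius, and that $q^r\in\cP$ for all free $r$. Then $g$ maps $C(\cP')$ to $C(\cP)$ and induces the same map on homology as the inclusion.
\end{lemma}

\begin{proof}
We have $gq\le q^r$, so $gq\in\cP$. Let $\widetilde\cP$ be the poset of pairs $(q,A)$, with $q\in\cP'$ and $A$ a non-empty finite set of radii free for $q$. Order it by $(q,A)\le(q',A')$ if $q\le q'$ and $A\supseteq A'$.

The projection $\pi:\widetilde\cP\to\cP'$ is homotopy cofinal. Indeed, a radius that is free for $q'\ge q$ is free for $q$. So $(q',A')\mapsto(q,A')$ is a deformation retraction of $\{(q',A')\mid q'\ge q\}$ onto the poset of non-empty finite sets of radii free for $q$, which is contractible. Hence $\hocolim_{\widetilde\cP}E\pi\simeq C(\cP')$.

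The map $\rho(q,A)=q^{\min A}$ from $\widetilde\cP$ to $\cP$ is order preserving, and $\pi\le\rho\ge g\pi$. The maps $E(q)\to E(q^r)$ and $E(q)\to E(gq)\to E(q^r)$ are equal, by isotopy invariance of skeins in $D_r$. Thus the maps to $C(\cP)$ induced by $\pi$ and by $g\pi$ are both homotopic to the one induced by $\rho$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:small}}\label{a:small}

Call a chain map \emph{$n$-connected} if it is bijective on $H_i$ for $i<n$ and surjective on $H_n$. For sieves $\cR'\subseteq\cR$, transitivity of homotopy Kan extensions gives $C(\cR')\simeq\hocolim_{q\in\cR}C(\cR'_{\le q})$. Homotopy colimits preserve connectivity, and therefore:
\begin{itemize}
\item[(K)] if $C(\cR'_{\le q})\to E(q)$ is $n$-connected for all $q\in\cR$, then so is $C(\cR')\to C(\cR)$.
\end{itemize}
We prove the following statement by induction on $n$.
\begin{itemize}
\item[$(\mathrm S_n)$] For all $q\in Q$ and $\eps>0$, the map $C(Q^\eps_{\le q})\to E(q)$ is $n$-connected.
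\end{itemize}

Let $q=(B,\gamma)$. Shrink each ball slightly and continue $\gamma$ along its germ. This gives $q_1=(B_1,\gamma_1)\le q$ such that $E(q_1)\to E(q)$ is an isomorphism. Choose $h\in\Diff_0(\Int B)$ such that $h(B_1)$ has size less than $\eps$. Then $Q_{\le hq_1}\subseteq Q^\eps_{\le q}$. Since $h$ acts trivially on $E(q)$, the map
\begin{equation}\label{e:cone}
C(Q_{\le hq_1})\longrightarrow E(q)
\end{equation}
is a quasi-isomorphism. So $C(Q^\eps_{\le q})\to E(q)$ is surjective on homology in all degrees, and $(\mathrm S_0)$ holds.

Assume $(\mathrm S_n)$. By (K), any $n$-cycle in any sieve is homologous, within that sieve, to one whose configurations have arbitrarily small size. To prove $(\mathrm S_{n+1})$, let $z$ be an $n$-cycle in $C(Q^\eps_{\le q})$ whose image in $H_nE(q)$ is zero. We must show that $z$ is a boundary.

Balls have positive size, so we may assume that all balls occurring in $z$ lie in $\Int B$. The finitely many configurations in $z$ have the same germ along $\partial B$. We can therefore choose $q_1$ as above with $z\in C(Q^\eps_{\le q_1})$. Choose $h$ as above, and write $h=g_m\cdots g_1$ with local moves in balls in $\Int B$ of diameter less than $\eps/2$. Choose $\delta<\eps/2$ such that every element of $Q^\delta$ has a free radius for each of these moves. The partial products $h_j=g_j\cdots g_1$, with $h_0$ the identity, are Lipschitz. So there is $\eps'>0$ with $h_j(Q^{\eps'})\subseteq Q^\delta$ for all $j$. Using $(\mathrm S_n)$ again, we may assume that $z\in C(Q^{\eps'}_{\le q_1})$.

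By subadditivity of size, Lemma~\ref{l:local} applies to each $g_j$ and the sieves $Q^\delta_{\le q}\subseteq Q^\eps_{\le q}$. It gives $[h_{j-1}z]=[h_jz]$ in $H_nC(Q^\eps_{\le q})$, and so $[z]=[hz]$. The cycle $hz$ lies in $C(Q_{\le hq_1})$ and has zero image in $H_nE(q)$. By \eqref{e:cone} it is a boundary. This completes the induction.

By (K), the map $C(\cR\cap Q^\eps)\to C(\cR)$ is now a quasi-isomorphism for every sieve $\cR$. In the situation of the lemma, let $q\in\cP$ and take $\cR=\cP'_{\le q}$. For small $\eps$ we have $\cR\cap Q^\eps=Q^\eps_{\le q}$, so $C(\cP'_{\le q})\simeq E(q)$. A last application of (K) proves the lemma.\qed

\subsection{Proof of Lemma~\ref{l:move}}\label{a:move}

\begin{lemma}\label{l:isotopy}
Let $z$ be a cycle in a witnessed sieve $\cP$. Let $K\subset\Int M$ be a finite set containing a witness set $K_q$ for each top $q$ occurring in $z$. For $h\in\Diff_0(\Int M\setminus K)$ we have $hz\in C(\cP)$ and $[hz]=[z]$ in $H_*C(\cP)$.
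\end{lemma}

\begin{proof}
Let $\cR\subseteq\cP$ be the sieve of configurations that agree with one of these $q$ near $K_q$. It is preserved by $\Diff_0(\Int M\setminus K)$, and $z\in C(\cR)$. It suffices to show that a local move with $D_2\cap K=\emptyset$ acts trivially on $H_*C(\cR)$. For small $\delta$, Lemma~\ref{l:local} applies to $\cR\cap Q^\delta\subseteq\cR$. This inclusion is a quasi-isomorphism by Lemma~\ref{l:small}.
\end{proof}

To prove Lemma~\ref{l:move}, let $y$ be a chain in $C(Q_\fS)$ with $z=\partial y\in C(\cP)$. Choose a finite set $K$ containing witness sets for the tops in $z$, with respect to $\cP$, and for the tops in $y$, with respect to $Q_\fS$.

For each top $q$ in $y$ and each $j$, choose a point $x_{q,j}\in\Int M\setminus K$ on an $\cS_j$-coloured strand of $q$, outside the balls of $q$, and in the component of $M$ containing $N_j$. Strands have infinitely many points, so we can take all $x_{q,j}$ distinct. Since $d\ge2$, removing $K$ does not disconnect any component. Moreover, $\Diff_0(\Int M\setminus K)$ can move finitely many distinct points, together with tangent lines, to arbitrary distinct positions in their components. Choose $h$ in this group that moves each $x_{q,j}$ into $N_j$ and makes its strand transverse to $N_j$ there. By hypothesis $hy\in C(\cP)$.

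If $z=0$, then $[y]=[hy]$ in $H_*C(Q_\fS)$ by Lemma~\ref{l:isotopy}, which proves surjectivity on homology. In general, the same lemma gives $[z]=[hz]=[\partial(hy)]=0$ in $H_*C(\cP)$, which proves injectivity.\qed

\subsection{Proof of Lemma~\ref{l:braid}}\label{a:braid}

By Corollary~\ref{c:move}, we may require on both sides that admissibility holds at points outside a closed collar containing $[s,t]\times L$ in its interior. Let $\cP\subseteq Q(M_t;\XX,w)$ be the resulting witnessed sieve. Continue the braid $\beta$ slightly below level $s$ along the germ $v$. Gluing identifies the source with $C(\cP_\beta)$, where $\cP_\beta\subseteq\cP$ consists of the configurations agreeing with $\beta$ near $[s,t]\times L$. By isotopy extension, after a level preserving change of coordinates $\beta$ is a product with constant framing.

Let $y\in C(\cP)$ with $z=\partial y\in C(\cP_\beta)$. Choose small $\delta,\eta>0$ such that all configurations in $z$ agree with $\beta$ on $[s-\delta,t]\times L$, and all those in $y$ agree with $\beta$ on $[t-\eta,t]\times L$. Let $\chi:L\to[0,1]$ be smooth with compact support in $\Int L$, and equal to $1$ near the projection to $L$ of $\beta$ and of all balls and strands of $y$ in $[s-\delta,t]\times L$. Let $f$ be a diffeomorphism of $[s-\delta,t]$, equal to the identity near the ends, with $f(t-\eta)<s$. Then
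\[
h(\tau,x)=\big((1-\chi(x))\tau+\chi(x)f(\tau),\,x\big)
\]
defines an element of $\Diff_0$ of the open collar, and $h$ preserves $\beta$ with its framing.

We have $hy\in C(\cP_\beta)$ and $hz=z$, so $z=\partial(hy)$ is a boundary in $C(\cP_\beta)$. This proves injectivity on homology. If $z=0$, then $[y]=[hy]$ by Lemma~\ref{l:isotopy}, since the witnesses lie outside the collar. This proves surjectivity. The incoming case is symmetric.\qed

\end{document}
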